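\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\textbf{Symmetry and asymptotics of singular solutions to semilinear elliptic equations: short proofs without blow-up}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Du and Yang on positive solutions of $-\Delta u=f(u)$ in $\Omega\setminus\Gamma$, where $\Gamma$ is a closed set of zero capacity. These are the symmetry and monotonicity of global solutions when $\Gamma$ lies in a hyperplane, and the asymptotic symmetry of local solutions when $\Gamma$ is a submanifold or a point. A single integral estimate both starts and continues the moving spheres. In the local problem, the blow-up analysis is replaced by a criterion that involves the value of $u$ at one point. The argument also weakens the monotonicity hypothesis on $f$ in the submanifold case.
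\end{abstract}

\section{Introduction}

Let $n\ge3$, let $\Omega\subset\R^n$ be a domain, and let $\Gamma\subset\Omega$ be closed. We consider positive solutions $u\in C^2(\Omega\setminus\Gamma)$ of
\begin{equation}\label{eq}
-\Delta u=f(u)\qquad\text{in }\Omega\setminus\Gamma,
\end{equation}
where $f$ is locally bounded on $(0,\infty)$. The Lane--Emden, Yamabe and Loewner--Nirenberg equations are of this form. We write
\[
p=\frac{n+2}{n-2},\qquad g(t)=t^{-p}f(t).
\]
The set $\Gamma$ always has zero Newtonian capacity. Thus, for each compact $E\subset\Gamma$, there are $\varphi_j\in C_c^\infty(\R^n)$ with $\varphi_j\ge1$ on $E$ and $\int|\nabla\varphi_j|^2\to0$. Compact smooth submanifolds of dimension at most $n-2$ have this property. The singularity is called \emph{non-removable} if $u$ is unbounded near some point of $\Gamma$.

Our purpose is to reprove the three theorems of Du and Yang \cite{DY} by a simpler route. The first concerns global solutions.

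\begin{theorem}\label{T1}
Let $\Gamma\subset\{x_1=0\}$ be a closed set of zero capacity. Let $f:(0,\infty)\to\R$ be locally bounded, with $g$ nonincreasing on $(0,\infty)$. If $u\in C^2(\R^n\setminus\Gamma)$ is a positive solution of \eqref{eq} with a non-removable singularity, then $u$ is even in $x_1$ and monotonically decreasing in $x_1$ on $\{x_1>0\}$. If $\Gamma=\{0\}$, then $u$ is radial and monotonically decreasing in $|x|$.
\end{theorem}

As in \cite{DY}, monotonicity is meant in the non-strict sense. For powers and $\Gamma=\{0\}$, the symmetry goes back to Caffarelli, Gidas and Spruck \cite{CGS}. Chen and Lin \cite{CL95,CL01} treated linear subspaces. Sciunzi \cite{Sc} allowed more general singular sets, for convex $f$ and under an integrability condition at infinity. Esposito, Farina and Sciunzi \cite{EFS} obtained the symmetry for $f(t)=t^p$ without that condition.

The other two theorems are local and involve no boundary condition. For a smooth closed submanifold $\Gamma$, a point $a\in\Gamma$ and small $r>0$, let
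\[
\Pi_r^{-1}(a)=\{a+v:\ v\perp T_a\Gamma,\ |v|=r\}.
\]

\begin{theorem}\label{T2}
Let $\Gamma\subset\Omega$ be a smooth closed submanifold of dimension at most $n-2$. Let $f:(0,\infty)\to[0,\infty)$ be locally bounded, with $g(t)$ nonincreasing for large $t$, and assume
\begin{equation}\label{grow}
t^{-\frac n{n-2}}f(t)\to\infty\qquad\text{as }t\to\infty.
\end{equation}
Then every positive solution $u\in C^2(\Omega\setminus\Gamma)$ of \eqref{eq} satisfies
\[
u(x)=u(y)(1+O(r))\qquad\text{for }x,y\in\Pi_r^{-1}(a)
\]
as $r\to0$, uniformly in $a\in\Gamma$.
\end{theorem}

Chen and Lin \cite{CL95,CL01} obtained the remainder $o(1)$. Du and Yang obtained $O(r)$ under the assumption that $g$ is nonincreasing on all of $(0,\infty)$, so Theorem \ref{T2} is somewhat stronger than their statement. For an isolated singularity, condition \eqref{grow} is not needed.

\begin{theorem}\label{T3}
Let $\Gamma=\{0\}\subset\Omega$. Let $f:(0,\infty)\to[0,\infty)$ be locally bounded, with $g(t)$ nonincreasing for large $t$, and let $u\in C^2(\Omega\setminus\{0\})$ be a positive solution of \eqref{eq}. Then
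\[
C_0=\lim_{x\to0}|x|^{n-2}u(x)
\]
exists in $[0,\infty)$. If $C_0=0$, then $u(x)=\bar u(|x|)(1+O(|x|))$ as $x\to0$, where $\bar u(r)$ is the mean of $u$ over $\partial B_r(0)$.
\end{theorem}

Earlier versions, for locally Lipschitz $f$, are due to Caffarelli, Gidas and Spruck \cite{CGS} and to Li \cite{Li}.

Like \cite{DY}, we use the method of moving spheres \cite{LZhu,LZhang}. There are two simplifications.

First, we estimate the set on which the Kelvin transform of $u$ exceeds $u$. On that set the nonlinearity is controlled by the values of $u$ inside the sphere, where $u$ is regular, and the Sobolev inequality shows that the set is empty as soon as it is small. This one fact replaces the separate starting argument, the Hopf lemma, the exterior lower bounds and the inversion of capacities in \cite{DY}. The technique itself is known. Moving by a smallness principle is due to Berestycki and Nirenberg \cite{BN}. Its integral form appears in Terracini \cite{Te} and, for nonincreasing $g$, in Damascelli and Gladiali \cite{DG}. The capacity cut-offs are those of \cite{Sc,EFS}; see also \cite{GJY} for a recent nonlocal version.

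Second, the local theorems in \cite{DY} rest on the bound $f(u)/u\le C\dist(\cdot,\Gamma)^{-2}$, whose proof by blow-up is the longest part of that paper. We do not need this bound. The new step is Proposition \ref{local}, which derives the sphere inequality for a ball from the smallness of $u$ at a single point, by continuity in the radius. Its proof borrows two ideas: the sphere inequality implies Harnack-type estimates (see Li and Nguyen \cite[Theorem 2.1]{LN}), and a maximum can be weighted by the distance to the boundary, as in Schoen's point selection. A quadratic polynomial takes the place of the auxiliary Green potential of \cite{DY}. The final choices of spheres, which turn the sphere inequality into symmetry, are essentially those of \cite{DY}; see also \cite{CJSX,JQSX}.

Section \ref{S2} sets up the moving spheres. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S4}.

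\section{Preliminaries}\label{S2}

Let $S>0$ be the Sobolev constant, so that $S\|v\|_{L^{p+1}}^2\le\int|\nabla v|^2$ for compactly supported Lipschitz functions $v$.

\begin{lemma}\label{small}
Let $D\subset\R^n\setminus\Gamma$ be open, and let $w\in C^2(D)\cap C(\bar D\setminus\Gamma)$ satisfy $w\le0$ on $\partial D\setminus\Gamma$. Suppose that on $A=\{y\in D:w(y)>0\}$ we have
\[
w\le C(1+|y|)^{2-n},\qquad -\Delta w\le cw,
\]
where $c\ge0$ and $\|c\|_{L^{n/2}(A)}<S$. Then $A$ is empty.
\end{lemma}

\begin{proof}
Let $\eta$ be Lipschitz with compact support in $\R^n\setminus\Gamma$, and let $v=(w-\tau)^+$ with $\tau>0$. Then $\eta v$ has compact support in $A$. Testing with $\eta^2v$ gives
\[
S\|\eta v\|_{L^{p+1}(A)}^2\le\int_A|\nabla(\eta v)|^2\le\int_Ac\,\eta^2w^2+\int_Aw^2|\nabla\eta|^2 .
\]
Letting $\tau\to0$ and using H\"older's inequality, we get
\[
\big(S-\|c\|_{L^{n/2}(A)}\big)\|\eta w\|_{L^{p+1}(A)}^2\le\int_Aw^2|\nabla\eta|^2 .
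\]
Take $\eta=\zeta\,(1-2|\varphi_j|)^+$. Here $\zeta$ is a cut-off equal to $1$ on $B_\rho(0)$ and supported in $B_{2\rho}(0)$, with $|\nabla\zeta|\le2/\rho$, and the $\varphi_j$ come from the zero capacity of $\Gamma\cap\bar B_{2\rho}(0)$. The right side is then at most $C\rho^{2-n}+C\int|\nabla\varphi_j|^2$. By the Sobolev inequality, $\varphi_j\to0$ a.e.\ along a subsequence. Letting $j\to\infty$ and then $\rho\to\infty$, Fatou's lemma gives $\|w\|_{L^{p+1}(A)}=0$.
\end{proof}

The next lemma is the only place where spheres are moved.

\begin{lemma}\label{move}
Fix $x\in\R^n$ and $0<\Lambda<R\le\infty$. For $0<\lambda\le\Lambda$ put $D_\lambda=\{y\notin\Gamma:\lambda<|y-x|<R\}$, and let $w_\lambda\in C^2(D_\lambda)\cap C(\bar D_\lambda\setminus\Gamma)$, with $w_\lambda(y)$ continuous in $\lambda$ for each $y$. Assume that there is a constant $L>0$ such that, for every $\lambda$:
\begin{enumerate}
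\item[(a)] $w_\lambda\le0$ on $\partial D_\lambda\setminus\Gamma$;
\item[(b)] $w_\lambda\le L|y-x|^{2-n}$ and $-\Delta w_\lambda\le L(\lambda/|y-x|)^4w_\lambda$ wherever $w_\lambda>0$;
\item[(c)] if $w_\lambda\le0$ in $D_\lambda$, then $w_\lambda<0$ in $D_\lambda$.
\end{enumerate}
Then $w_\Lambda\le0$ in $D_\Lambda$.
\end{lemma}

\begin{proof}
Put $A_\lambda=\{y\in D_\lambda:w_\lambda(y)>0\}$ and
\[
I(\lambda)=\int_{A_\lambda}\Big(\frac{\lambda}{|y-x|}\Big)^{2n}dy\le|B_\lambda(x)|.
\]
By Lemma \ref{small}, $A_\lambda$ is empty whenever $I(\lambda)<(S/L)^{n/2}$, and in particular for small $\lambda$. Let $\bar\lambda\in(0,\Lambda]$ be the largest number such that $A_\lambda$ is empty for all $\lambda<\bar\lambda$. By continuity and (c), $w_{\bar\lambda}<0$ in $D_{\bar\lambda}$. If $\bar\lambda<\Lambda$, then each point lies outside $A_\lambda$ once $\lambda>\bar\lambda$ is close enough to $\bar\lambda$. By dominated convergence, $I(\lambda)\to0$ as $\lambda\downarrow\bar\lambda$. So $A_\lambda$ is empty slightly beyond $\bar\lambda$, a contradiction.
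\end{proof}

Now let $u$ be a positive solution of \eqref{eq}. For a ball $B=B_\lambda(x)$ with $\bar B\subset\Omega\setminus\Gamma$ and for $y\notin B$, write
\[
u^*(y)=u\Big(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Big),\qquad k(y)=\Big(\frac{\lambda}{|y-x|}\Big)^{n-2}\le1,\qquad u_B=ku^*.
\]
The Kelvin transform $u_B$ equals $u$ on $\partial B$ and satisfies
\begin{equation}\label{kelvin}
-\Delta u_B=k^pf(u^*)=g(u^*)\,u_B^p .
\end{equation}
Suppose $\bar B_\Lambda(x)\subset\Omega\setminus\Gamma$. Both $u$ and $f(u)/u=-\Delta u/u$ are bounded on this ball. Hence there is $L>0$ such that, for all $B=B_\lambda(x)$ with $\lambda\le\Lambda$ and all $y\notin B$,
\begin{equation}\label{L}
u_B\le L|y-x|^{2-n},\qquad
p|g(u^*)|u_B^{p-1}=p\,\frac{|f(u^*)|}{u^*}\Big(\frac{\lambda}{|y-x|}\Big)^4\le L\Big(\frac{\lambda}{|y-x|}\Big)^4 .
\end{equation}

Finally, given $z\ne y$ and $s>0$, put $t=|y-z|$ and let $B(z,y,s)$ be the ball with center $z+s(z-y)/t$ and radius $\sqrt{s(s+t)}$. The point $y$ lies outside this ball, and the inversion sends $y$ to $z$. So, for $B=B(z,y,s)$,
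\begin{equation}\label{two}
u_B(y)\le u(y)\quad\Longleftrightarrow\quad u(z)\le(1+t/s)^{\frac{n-2}2}u(y).
\end{equation}

\section{Global solutions: symmetry and monotonicity}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
We claim that $u_B\le u$ outside $B\cup\Gamma$ for every ball $B$ whose closure misses $\Gamma$.

Let $\bar B_\Lambda(x)\cap\Gamma=\emptyset$. We apply Lemma \ref{move} with $R=\infty$ and $w_\lambda=u_B-u$, where $B=B_\lambda(x)$. Condition (a) is clear. Since $g$ is nonincreasing, \eqref{kelvin} gives
\begin{equation}\label{key}
-\Delta w_\lambda=g(u^*)u_B^p-g(u)u^p\le g(u^*)\,(u_B^p-u^p)\qquad\text{wherever }u\le u^*.
\end{equation}
Where $w_\lambda>0$, we have $u<u_B\le u^*$ and $0<u_B^p-u^p\le pu_B^{p-1}w_\lambda$. So (b) follows from \eqref{key} and \eqref{L}.

For (c), suppose that $w_\lambda\le0$ in $D_\lambda$. At a zero of $w_\lambda$ in $D_\lambda$ we have $u=u_B<u^*$. Thus \eqref{key} holds nearby and gives $-\Delta w_\lambda\le C|w_\lambda|$ there. By the strong maximum principle, the zero set of $w_\lambda$ is open, as well as closed, in $D_\lambda$. Removing a closed set of zero capacity does not disconnect a domain \cite[Lemma 2.46]{HKM}, so $D_\lambda$ is connected. A single zero would therefore give $u=u_B\le\max_{\bar B}u$ throughout $D_\lambda$, which is impossible because $u$ is unbounded. The claim is proved.

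Now let $y=(y_1,y')\notin\Gamma$ and $z=(z_1,y')$ with $|y_1|<|z_1|$, say $z_1>0$. Since $\sqrt{s(s+t)}\le s+t/2$, the closure of $B(z,y,s)$ lies in $\{x_1\ge(y_1+z_1)/2\}$ and so misses $\Gamma$. The claim and \eqref{two}, with $s\to\infty$, give
\[
u(z_1,y')\le u(y_1,y')\qquad\text{whenever }|y_1|<|z_1|.
\]
This is the monotonicity, and letting $z_1\to-y_1$ gives the symmetry. If $\Gamma=\{0\}$, the same holds for every hyperplane through the origin.
\end{proof}

\section{Local solutions: asymptotic symmetry}\label{S4}

In this section $\Gamma\subset\Omega$ is compact, $f\ge0$, and $g$ is nonincreasing on $[t_0,\infty)$ for some $t_0>0$. Fix an open set $\Omega'$ with $\Gamma\subset\Omega'\Subset\Omega$, and let $m=\min_{\partial\Omega'}u>0$. Lemma \ref{small}, with $w=m-u$ and $c=0$, shows that $u\ge m$ in $\Omega'\setminus\Gamma$. Put $K=1+t_0^p\sup_{t\ge m}g(t)<\infty$. Considering $s\ge t_0$ and $s<t_0$ separately, we see that
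\begin{equation}\label{K}
g(t)s^p\le f(s)+K\qquad\text{for }m\le s\le t.
\end{equation}
Choose $\delta,\eps>0$ with
\[
3\delta<\dist(\Gamma,\partial\Omega'),\qquad 16K\delta^2\le m,\qquad \eps=\tfrac12m\delta^{n-2}.
\]
Fix $a\in\Gamma$ and let $U=B_\delta(a)\setminus\Gamma$. A ball $B$ with $\bar B\subset U$ is called \emph{good} if $u_B\le u$ in $U\setminus B$.

\begin{proposition}\label{local}
Let $\bar B_r(x)\subset U$, and suppose that
\begin{equation}\label{one}
(r+|y_0-x|)^{n-2}u(y_0)<\eps\qquad\text{for some }y_0\in U.
\end{equation}
Then $B_r(x)$ is good, and
\begin{equation}\label{harnack}
u(x)\le\Big(1+\frac{|y-x|}{r}\Big)^{n-2}u(y)\qquad\text{for all }y\in U.
\end{equation}
\end{proposition}

\begin{proof}
For a ball $B$ with $\bar B\subset U$, put
\[
M(B)=\max_{z\in\bar B}\ \dist(z,\partial B)^{n-2}u(z).
\]
This quantity does not increase when $B$ is replaced by a ball contained in it.

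\medskip\noindent
\emph{Step 1. Every ball with $M\le\eps$ is good.}
Let $B_\Lambda(x)$ be any such ball. Then $\Lambda<\delta$ and $U\subset B_{2\delta}(x)\Subset\Omega'$. It suffices to verify the hypotheses of Lemma \ref{move} for $R=2\delta$ and
\[
w_\lambda=u_B+\psi-u,\qquad B=B_\lambda(x),\qquad \psi=K(|y-x|^2-\lambda^2).
\]
For $\lambda\le|y-x|\le2\delta$ we have
\begin{equation}\label{psi}
0\le\psi\le8K\delta^2\Big(1-\frac{\lambda}{|y-x|}\Big)\le\frac m2(1-k).
\end{equation}
On $\partial B$ we have $w_\lambda=0$. If $|y-x|=2\delta$, the inverse point of $y$ lies in $B_{\lambda/2}(x)$, so $(\lambda/2)^{n-2}u^*\le M(B)\le\eps$. Then $u_B\le\delta^{2-n}\eps=m/2$ and $w_\lambda\le0$. This is (a).

Wherever $w_\lambda\ge0$ in $D_\lambda$, \eqref{psi} gives $u\le ku^*+(1-k)m\le u^*$. By \eqref{kelvin}, \eqref{K} and the convexity of $t^p$, at such points
\begin{align*}
-\Delta w_\lambda&=g(u^*)u_B^p-f(u)-2nK\\
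&\le g(u^*)(u_B^p-u^p)-K\le p\,g(u^*)u_B^{p-1}w_\lambda-K.
\end{align*}
Together with \eqref{L} and $w_\lambda\le u_B$, this gives (b). It also gives (c), because at an interior maximum with value zero we would have $0\le-\Delta w_\lambda\le-K$.

\medskip\noindent
\emph{Step 2. If $M(B)\le\eps$ and $B_d(z)\subset B$, then}
\begin{equation}\label{H}
d^{n-2}u(z)\le(d+|y-z|)^{n-2}u(y)\qquad\text{for all }y\in U.
\end{equation}
We may assume that $t=|y-z|>0$. For $s=d^2/(t+2d)$ we have
\[
s+\sqrt{s(s+t)}=d,\qquad 1+t/s=(1+t/d)^2.
\]
By the first identity, $B(z,y,s)\subset B_d(z)\subset B$, so this ball is good by Step 1. By the second, \eqref{two} is exactly \eqref{H}.

\medskip\noindent
\emph{Step 3. Condition \eqref{one} implies $M(B_r(x))<\eps$.}
The function $\lambda\mapsto M(B_\lambda(x))$ is continuous and tends to $0$ with $\lambda$. If the assertion fails, then $M(B_\lambda(x))=\eps$ for some $\lambda\le r$. Let $z$ attain this maximum, and put $d=\lambda-|z-x|>0$. Then \eqref{H} and \eqref{one} give
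\[
\eps=d^{n-2}u(z)\le(d+|y_0-z|)^{n-2}u(y_0)\le(r+|y_0-x|)^{n-2}u(y_0)<\eps,
\]
which is absurd. The proposition now follows from Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first find $\rho\in(0,\delta)$, independent of $a$, such that
\begin{equation}\label{all}
\text{every ball with closure in }B_\rho(a)\setminus\Gamma\text{ is good.}
\end{equation}
Let $\mu$ be the first Dirichlet eigenvalue of the unit ball. By \eqref{grow}, there is $T>0$ such that $t^{-n/(n-2)}f(t)>4\mu\eps^{-2/(n-2)}$ for $t\ge T$. Choose $\rho<\delta$ with $(2\rho)^{n-2}T<\eps$.

Let $\bar B_r(x)\subset B_\rho(a)\setminus\Gamma$, and let $\phi>0$ be the first eigenfunction of $B_r(x)$. The quotient $\phi/u$ attains its maximum $\theta>0$ at an interior point $y_0$. There $\phi=\theta u$ and $\Delta(\phi-\theta u)\le0$, so $t=u(y_0)$ satisfies $f(t)\le\mu r^{-2}t$. Equivalently,
\[
t^{-\frac n{n-2}}f(t)\le4\mu\big((2r)^{n-2}t\big)^{-\frac2{n-2}}.
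\]
If $t\ge T$, this gives $(2r)^{n-2}t<\eps$. If $t<T$, the same bound follows from the choice of $\rho$. Hence \eqref{one} holds, and \eqref{all} follows from Proposition \ref{local}.

Next, decrease $\rho$ so that $\dist(a+v,\Gamma)=|v|$ whenever $a\in\Gamma$, $v\perp T_a\Gamma$ and $|v|<\rho$. Let $r<\rho/4$, and let $x\ne y$ belong to $\Pi_r^{-1}(a)$. The center $\xi$ of $B=B(x,y,\rho/4)$ lies on the line through $x$ and $y$. Thus $\xi-a\perp T_a\Gamma$, and $|\xi-a|<\rho/2$. By the power of the point $\xi$ with respect to $\partial B_r(a)$, the radius $\lambda$ of $B$ satisfies
\[
\lambda^2=|\xi-x|\,|\xi-y|=|\xi-a|^2-r^2<\dist(\xi,\Gamma)^2 .
\]
So $\bar B\subset B_\rho(a)\setminus\Gamma$, and \eqref{all} and \eqref{two} yield
\begin{equation}\label{final}
u(x)\le(1+8r/\rho)^{\frac{n-2}2}u(y)\qquad\text{for }x,y\in\Pi_r^{-1}(a).
\end{equation}
Exchanging $x$ and $y$ completes the proof.
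\end{proof}

For the last theorem we use a standard linear fact \cite{BL}. If $u\ge0$ is $C^2$ and superharmonic in a punctured ball, then $u$ and its pointwise Laplacian are locally integrable in the full ball. Moreover, the distribution $-\Delta u$ is the sum of its pointwise value and a nonnegative multiple of the Dirac mass at the center.

\begin{proof}[Proof of Theorem \ref{T3}]
Here $a=0$. By the fact just recalled, in $U$ we have
\[
u(x)=C_0|x|^{2-n}+\int_{B_{2\delta}(0)}\frac{F(y)}{|x-y|^{n-2}}\,dy+h(x),
\]
where $C_0\ge0$, $F\ge0$ is integrable, and $h$ is bounded. Put $e(x)=|x|^{n-2}u(x)-C_0$. Clearly $\liminf_{x\to0}e(x)\ge0$. The mean of $|x-y|^{2-n}$ over $|x|=r$ is $\max(r,|y|)^{2-n}$. By dominated convergence, the mean of $|e|$ over $\partial B_r(0)$ therefore tends to $0$ with $r$.

Fix $\theta\in(0,1)$ with $(2\theta)^{n-2}(C_0+1)<\eps$, and let $0<\sigma<\theta$. The cap $\{y:|y|=|x|,\ |y-x|<\sigma|x|\}$ fills a fixed proportion of its sphere. For all small $x$ it thus contains a point $y_0$ with $e(y_0)<\sigma$. This point satisfies \eqref{one} with $r=\theta|x|$, so \eqref{harnack} gives
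\[
|x|^{n-2}u(x)\le(1+\sigma/\theta)^{n-2}(C_0+\sigma).
\]
Letting $x\to0$ and then $\sigma\to0$, we conclude that $|x|^{n-2}u(x)\to C_0$.

If $C_0=0$, choose $y_0\in U$ with $(2|y_0|)^{n-2}u(y_0)<\eps$, and put $\rho=|y_0|$. Every ball $B_r(x)\subset B_\rho(0)$ has $r+|y_0-x|\le2|y_0|$, so Proposition \ref{local} gives \eqref{all}. As in the previous proof, \eqref{final} follows, now with $\Pi_r^{-1}(0)=\partial B_r(0)$. Averaging it in $y$, and then in $x$, gives $u(x)=\bar u(|x|)(1+O(|x|))$.
\end{proof}

\end{document}
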